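\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\def\F{\mathbb{F}}
\def\Red{\mathcal{R}}
\def\Blue{\mathcal{B}}

\title{The Feder--Subi conjecture for three quarters of the directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Feder and Subi, which strengthens a conjecture of Norine, asserts that every red-blue coloring of the edges of the $n$-dimensional hypercube contains a path that joins two antipodal vertices and changes color at most once. We prove that there is always a path with at most one color change whose ends are at distance at least $3n/4$. As far as we know, the best previous constant was $1/2$. This does not settle the conjecture, which is equivalent to replacing $3/4$ by $1-o(1)$. We do prove the conjecture when no blue edge lies in two alternating squares, and when no three red components meet three common blue components. The proofs combine a lemma of Tucker type with a rule that exchanges red and blue steps modulo two.
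\end{abstract}

\maketitle

\section{Introduction}

\subsection{Antipodal paths and color changes}
The {\em hypercube} $Q_n$ is the graph defined by
$$\begin{array}{rcl}
V(Q_n) & = & 2^{[n]} \\
E(Q_n) & = & \{\{x,y\}:\,|x\triangle y|=1\}.
\end{array}$$
The {\em distance} between $x$ and $y$ is $d(x,y)=|x\triangle y|$, and the {\em antipode} of $x$ is $\bar x=[n]\setminus x$. For $i\notin x$, we write $x+i$ for $x\cup\{i\}$. For $u\subseteq w$, the {\em face} $[u,w]$ consists of the vertices $x$ with $u\subseteq x\subseteq w$, and its dimension is $|w\setminus u|$. A {\em square} is a face of dimension two.

A {\em coloring} is an arbitrary assignment of the colors red and blue to the edges of $Q_n$. A square is {\em alternating} if the two colors alternate around it. We say that two vertices are {\em linked} if they are joined by a path with at most one color change.

\begin{conjecture}[\cite{FeSu13}]\label{conj:fs}
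In every coloring of $Q_n$, some vertex is linked to its antipode.
\end{conjecture}

Feder and Subi proposed this statement in 2013 and proved it for the colorings without alternating squares. It strengthens an earlier conjecture of Norine~\cite{No08}: if $n\geq 2$ and antipodal edges always have opposite colors, then a monochromatic path joins two antipodal vertices. Norine's conjecture was proved in 2026 by Wu and Yang~\cite{WuYa26}, see also~\cite{Dj26}, whereas Conjecture~\ref{conj:fs} is still open.

Conjecture~\ref{conj:fs} can be relaxed in two ways. The first one is to allow more color changes, and it has mainly been studied for shortest paths. After the linear bounds of Dvo\v{r}\'ak~\cite{Dv20} and of Kirchweger, Peitl, Subercaseaux, and Szeider~\cite{KPSS25}, Hollom~\cite{Ho26} showed that $O(\sqrt n)$ changes suffice.

The second one, which is our subject, is to keep a single color change and to ask how far apart the ends can be. Denote by $f(n)$ the largest integer such that every coloring of $Q_n$ has two linked vertices at distance at least $f(n)$. Conjecture~\ref{conj:fs} reads $f(n)=n$. The inequality $f(n)\geq\lceil n/2\rceil$ goes back to Feder and Subi, and Leader and Long~\cite{LeLo14} proved that this distance is even reached by a monochromatic shortest path. We know of no earlier lower bound with a leading constant larger than $1/2$.

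\subsection{Red and blue components}
Fix a coloring. Its {\em red components} are the connected components of the spanning subgraph formed by the red edges, isolated vertices included. We denote by $\Red$ the set of red components and by $R(x)$ the one containing $x$. The set $\Blue$ and the component $B(x)$ are defined likewise for the color blue, and $\Red$ and $\Blue$ are regarded as disjoint sets. The {\em label} of $x$ is the pair $(R(x),B(x))$. Two components {\em meet} if they share a vertex. The bipartite graph that records which components meet was used by Solt\'esz~\cite{So17} in his study of Conjecture~\ref{conj:fs}.

Three elementary facts are used throughout the paper.
\begin{itemize}
\item[(F1)] Two vertices $x$ and $z$ are linked if and only if $R(x)$ meets $B(z)$ or $B(x)$ meets $R(z)$.
\item[(F2)] An edge between distinct red components is blue, and an edge between distinct blue components is red. In particular, the labels of adjacent vertices have a common entry.
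\item[(F3)] If $y$ and $z$ have labels $(R,B)$ and $(R',B')$ with $R\neq R'$ and $B\neq B'$, then each common neighbor of $y$ and $z$ has label $(R',B)$ or $(R,B')$.
\end{itemize}
For (F1), note that a red path followed by a blue path can be shortened to a path with at most one color change. Fact (F3) follows from (F2).

\subsection{Main results}
Our main theorem holds for all colorings.

\begin{theorem}\label{thm:main}
In every coloring of $Q_n$, there are two vertices at distance at least $\lceil 3n/4\rceil$ that are joined by a path with at most one color change.
\end{theorem}

We were not able to reach the distance $n$. The remaining gap is entirely a matter of the leading constant, as a standard product argument shows.

\begin{proposition}\label{prop:limit}
The sequence $f(n)/n$ converges to its infimum $\gamma$. In particular, Conjecture~$\ref{conj:fs}$ holds for all $n$ if and only if $\gamma=1$.
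\end{proposition}

In these terms, Theorem~\ref{thm:main} improves $\gamma\geq 1/2$ to $\gamma\geq 3/4$. With an additional cancellation argument, our method gives the full conjecture under either of two hypotheses.

\begin{theorem}\label{thm:exact}
Conjecture~$\ref{conj:fs}$ holds for every coloring that satisfies one of the following conditions.
\begin{itemize}
\item[\textup{(a)}] There are no distinct $R_0,R_1,R_2\in\Red$ and distinct $B_0,B_1,B_2\in\Blue$ such that all nine labels $(R_i,B_j)$ occur in one face of dimension four.
\item[\textup{(b)}] No blue edge lies in two alternating squares.
\end{itemize}
\end{theorem}

Condition (a) holds in particular when no three red components meet three common blue components. Condition (b) contains the case solved by Feder and Subi.

Wu and Yang~\cite{WuYa26} obtained Norine's conjecture from an equivariant chain map defined on the faces of the cube, together with an algebraic form of the Borsuk--Ulam theorem. We follow this scheme, with a different chain map.

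\section{Proof of the main result}\label{sec:main}

\subsection{Main steps of the proof}\label{subsec:steps}

All matrices below have their rows and columns indexed by $V(Q_n)$, and all vector spaces are over $\F_2$. A {\em rising path} from $u$ to $x$ is a path $u=y_0\subset y_1\subset\cdots\subset y_k=x$ of $Q_n$, where $k=0$ is allowed. Let $A$ be a nonempty subset of $\Red$ or a nonempty subset of $\Blue$. We define $M_A(u,x)\in\F_2$ to be the parity of the number of rising paths from $u$ to $x$ that have exactly $|A|$ vertices, one in each member of $A$.

A {\em cell} is a pair $\sigma=(A,C)$ of nonempty sets $A\subseteq\Red$ and $C\subseteq\Blue$. We put
$$M_\sigma=M_AM_C,\qquad \dim\sigma=|A|+|C|-2,\qquad s(\sigma)=|A|-|C|.$$
If $M_\sigma(u,x)\neq 0$, then $u\subseteq x$ and $|x\setminus u|=\dim\sigma$. Two cells $(A,C)$ and $(A',C')$ {\em touch} if $A\cap A'\neq\emptyset$ and $C\cap C'\neq\emptyset$.

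Theorem~\ref{thm:main} rests on two lemmas, whose proofs are given in Sections~\ref{subsec:exchange} and~\ref{subsec:tucker}. The second one is of the same type as Tucker's lemma~\cite{Tu46}. Its condition on $s$ will only be needed in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:exchange}
For every cell $(A,C)$, we have $M_AM_C=M_CM_A$.
\end{lemma}

\begin{lemma}\label{lem:tucker}
There are two disjoint sets $u,v\subseteq[n]$ and two touching cells $\sigma,\sigma'$ such that $|s(\sigma)-s(\sigma')|\leq 1$ and
\begin{equation}\label{eq:odd}
\sum_{x\subseteq[n]}M_\sigma(u,x)\,M_{\sigma'}(v,\bar x)=1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Take $u$, $v$, $\sigma=(A,C)$, and $\sigma'=(A',C')$ as in Lemma~\ref{lem:tucker}. Choose $R\in A\cap A'$, $B\in C\cap C'$, and a vertex $x$ with $M_\sigma(u,x)=M_{\sigma'}(v,\bar x)=1$.

Since $(M_AM_C)(u,x)\neq 0$, some rising path with $|C|$ vertices ends at $x$ and visits every member of $C$. By (F2), all its edges are red. Its vertex in $B$ has thus label $(R(x),B)$ and is at distance at most $|C|-1$ from $x$. By Lemma~\ref{lem:exchange}, we also have $(M_CM_A)(u,x)\neq 0$, so the same reasoning applies with the colors exchanged. Both arguments can be repeated for $\sigma'$ and $\bar x$. We get four vertices with the following properties:
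$$\begin{array}{lll}
z_1\mbox{ has label }(R(x),B) & \mbox{and} & d(z_1,x)\leq|C|-1, \\
z_2\mbox{ has label }(R,B(x)) & \mbox{and} & d(z_2,x)\leq|A|-1, \\
z_3\mbox{ has label }(R(\bar x),B) & \mbox{and} & d(z_3,\bar x)\leq|C'|-1, \\
z_4\mbox{ has label }(R,B(\bar x)) & \mbox{and} & d(z_4,\bar x)\leq|A'|-1.
\end{array}$$

The components $B(z_1)$ and $R(\bar x)$ meet at $z_3$, and the components $R(z_2)$ and $B(\bar x)$ meet at $z_4$. By (F1), both $z_1$ and $z_2$ are linked to $\bar x$. Symmetrically, both $z_3$ and $z_4$ are linked to $x$. As $d(z,x)+d(z,\bar x)=n$ for every $z$, there are two linked vertices at distance at least
\begin{equation}\label{eq:distance}
n-\min\{|A|-1,\,|C|-1,\,|A'|-1,\,|C'|-1\}.
\end{equation}
The four numbers in this minimum add up to
$$\dim\sigma+\dim\sigma'=|x\setminus u|+|\bar x\setminus v|\leq n.$$
One of them is therefore at most $\lfloor n/4\rfloor$.
\end{proof}

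\begin{remark}
Without Lemma~\ref{lem:exchange}, we only get $z_1$ and $z_3$. They provide a red, blue, red walk from $x$ to $\bar x$, and removing one of its two red parts guarantees only the distance $n/2$. Lemma~\ref{lem:exchange} gives four parts to choose from instead of two, within the same total of $n$ directions.
\end{remark}

\subsection{Exchange of red and blue steps}\label{subsec:exchange}

For a component $X$, let $P_X$ be the diagonal matrix with $P_X(y,y)=1$ exactly when $y\in X$. For two distinct components $X,X'$ of the same color, let $E_{X,X'}$ be the matrix with $E_{X,X'}(y,z)=1$ exactly when $y\in X$, $z\in X'$, and $z=y+i$ for some $i$. We call these matrices {\em red generators} when the components are in $\Red$, and {\em blue generators} when they are in $\Blue$.

\begin{lemma}\label{lem:generators}
Every red generator commutes with every blue generator. Moreover, if $R\neq R'$ are red components, $B\neq B'$ are blue components, and $(E_{R,R'}E_{B,B'})(y,z)=1$, then $[y,z]$ is an alternating square in which $y$ has label $(R,B)$, $z$ has label $(R',B')$, and the two other vertices have labels $(R',B)$ and $(R,B')$.
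\end{lemma}

\begin{proof}
Diagonal matrices commute. By (F2), an edge counted by $E_{R,R'}$ has both ends in the same blue component, so $E_{R,R'}$ commutes with $P_B$. For the same reason, $E_{B,B'}$ commutes with $P_R$.

By (F2) again, the $(y,z)$ entries of $E_{R,R'}E_{B,B'}$ and of $E_{B,B'}E_{R,R'}$ both vanish unless $[y,z]$ is a square, $y$ has label $(R,B)$, and $z$ has label $(R',B')$. In that case, consider the two other vertices of the square. The first entry counts those with label $(R',B)$, and the second entry counts those with label $(R,B')$. By (F3), the two counts add up to $2$. They are thus equal modulo two. If they are odd, each of the two labels occurs once, and the square is alternating by (F2).
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{lem:exchange}$]
If $A=\{R\}$, then $M_A=P_R$. Otherwise,
\begin{equation}\label{eq:expand}
M_A=\sum E_{R_0,R_1}E_{R_1,R_2}\cdots E_{R_{p-1},R_p},
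\end{equation}
where the sum runs over the orderings $R_0,\ldots,R_p$ of $A$. The matrix $M_C$ has the same expression in terms of blue generators. Lemma~\ref{lem:generators} gives the conclusion.
\end{proof}

\subsection{Proof of the lemma of Tucker type}\label{subsec:tucker}

We use the sums in~\eqref{eq:odd} as the coefficients of an equivariant chain map. This map is assembled from two classical constructions: the subdivision of a cube along its rising paths, and the Alexander--Whitney splitting into a front face and a back face.

For a finite set $S$, let $\Delta(S)$ be the chain complex of the simplex on $S$. Its basis consists of the nonempty subsets of $S$. We write $\langle a_0,\ldots,a_k\rangle$ for the basis element $\{a_0,\ldots,a_k\}$ if the $a_i$'s are pairwise distinct, and for $0$ otherwise. For $k\geq 1$, we have
\begin{equation}\label{eq:simplex}
\partial\langle a_0,\ldots,a_k\rangle=\sum_{j=0}^k\langle a_0,\ldots,a_{j-1},a_{j+1},\ldots,a_k\rangle.
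\end{equation}
This remains true when two of the $a_i$'s are equal: the two terms that omit one of them cancel, and all other terms vanish.

Let $K=\Delta(\Red)\otimes\Delta(\Blue)$, whose basis we identify with the set of cells. The basis elements $\sigma\otimes\sigma'$ of $K\otimes K$ are called {\em pairs}. We denote by $T$ the chain map that exchanges the two factors of $K\otimes K$.

Let $L$ be the cellular chain complex of the solid cube $[0,1]^n$. We denote by $(u,v)$ its basis element corresponding to the face $[u,\bar v]$, where $u$ and $v$ are disjoint subsets of $[n]$. This element has degree $n-|u|-|v|$ and boundary
$$\partial(u,v)=\sum_{i\notin u\cup v}\big((u+i,v)+(u,v+i)\big).$$
The antipodal map acts on $L$ by $\tau(u,v)=(v,u)$. We define
$$\varphi(u,x)=\sum_\sigma M_\sigma(u,x)\,\sigma\in K\qquad\mbox{and}\qquad\Psi(u,v)=\sum_{x\subseteq[n]}\varphi(u,x)\otimes\varphi(v,\bar x)\in K\otimes K.$$
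The coefficient of $\sigma\otimes\sigma'$ in $\Psi(u,v)$ is the left-hand side of~\eqref{eq:odd}.

\begin{lemma}\label{lem:chain}
The map $\Psi:L\rightarrow K\otimes K$ is a chain map, it satisfies $\Psi\tau=T\Psi$, and it sends each vertex of the cube to a single pair.
\end{lemma}

\begin{proof}
The map $\Psi$ preserves degrees. Replacing $x$ by $\bar x$ in its definition gives $\Psi\tau=T\Psi$. It sends the vertex $(x,\bar x)$ to $(\{R(x)\},\{B(x)\})\otimes(\{R(\bar x)\},\{B(\bar x)\})$. We are left with the computation of the boundary.

Let $U$ be the matrix with $U(y,z)=1$ exactly when $z=y+i$ for some $i$. Let $\rho$ be the matrix with entries in $\Delta(\Red)$ given by
$$\rho(u,x)=\sum_{A}M_A(u,x)\,A=\sum\langle R(y_0),\ldots,R(y_k)\rangle,$$
where the last sum runs over the rising paths $y_0,\ldots,y_k$ from $u$ to $x$. We claim that $\partial\rho=U\rho+\rho U$. The $(u,x)$ entries of both sides vanish unless $u\subsetneq x$, and in this case we apply~\eqref{eq:simplex}. For $0<j<k$, there are exactly two choices of $y_j$ once the other vertices of the path are fixed, so the terms omitting $R(y_j)$ cancel. The terms omitting $R(y_0)$ add up to $(U\rho)(u,x)$, and those omitting $R(y_k)$ add up to $(\rho U)(u,x)$. This proves the claim.

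The matrix $\beta$ defined in the same way from the blue components satisfies $\partial\beta=U\beta+\beta U$. We have $\varphi=\rho\beta$, where the entries are multiplied with the tensor product. Hence
$$\partial\varphi=(U\rho+\rho U)\beta+\rho(U\beta+\beta U)=U\varphi+\varphi U,$$
and therefore
$$\partial\Psi(u,v)=\sum_x(U\varphi+\varphi U)(u,x)\otimes\varphi(v,\bar x)+\sum_x\varphi(u,x)\otimes(U\varphi+\varphi U)(v,\bar x).$$
Each of the two contributions of $\varphi U$ is the sum of $\varphi(u,y)\otimes\varphi(v,y')$ over all disjoint $y,y'$ with $|y\cup y'|=n-1$. These contributions cancel. The formula defining $\Psi$ gives zero when its two arguments intersect, so the contributions of $U\varphi$ add up to $\sum_{i\notin u\cup v}(\Psi(u+i,v)+\Psi(u,v+i))$. This is $\Psi(\partial(u,v))$.
\end{proof}

The last part of the next proof is the usual chain-level argument for the Borsuk--Ulam theorem. Arguments of this kind appear in~\cite{WuYa26,Zi02}.

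\begin{proof}[Proof of Lemma~$\ref{lem:tucker}$]
We call $s(\sigma)-s(\sigma')$ the {\em imbalance} of the pair $\sigma\otimes\sigma'$. Let $D$ be the span of the pairs whose cells do not touch. It is a subcomplex of $K\otimes K$. Let $S^+$ be the span of the touching pairs with imbalance at least $2$, and let $S^-$ be the span of those with imbalance at most $-2$. Put
$$W=D\oplus S^+\oplus S^-\qquad\mbox{and}\qquad N=\{c\in W:\,\partial c\in W\}.$$
Since $\partial^2=0$, the space $N$ is a subcomplex, and it is stable under $T$. Suppose that the lemma is false. The image of $\Psi$ then lies in $W$, and hence in $N$ because $\Psi$ is a chain map.

We first show that every element of $N$ fixed by $T$ has the form $(1+T)e$ with $e\in N$. Let $c=d+c^++c^-$ be such an element, where $d\in D$ and $c^{\pm}\in S^{\pm}$. We have $Td=d$ and $Tc^+=c^-$. Since every cell touches itself, $T$ fixes no basis element of $D$, and so $d=(1+T)d'$ for some $d'\in D\subseteq N$. Deleting one component from a pair changes its imbalance by exactly one. The pairs occurring in $\partial c^+$ thus have positive imbalance, those occurring in $\partial c^-$ have negative imbalance, and no pair occurs in both. Now $W$ is spanned by pairs and contains $\partial c^++\partial c^-=\partial c+\partial d$, so it contains $\partial c^+$. Hence $c^+\in N$, and $e=d'+c^+$ is as required. If $c$ is homogeneous, we can take $e$ of the same degree.

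Next, we choose chains $h_k\in L$ of degree $k$, for all $k\geq 0$, such that $h_0$ is a vertex and $\partial h_k=(1+\tau)h_{k-1}$ for $k\geq 1$. This can be done inductively, because the cube is contractible and $(1+\tau)h_{k-1}$ is a reduced cycle. The chains $c_k=\Psi(h_k)$ belong to $N$, satisfy $\partial c_k=(1+T)c_{k-1}$ for $k\geq 1$, and vanish for $k>n$.

We now construct, by downward induction on $k$, elements $e_k\in N$ of degree $k$ such that
\begin{equation}\label{eq:descent}
c_k=\partial e_{k+1}+(1+T)e_k.
\end{equation}
For $k>n$, we take $e_k=0$. If~\eqref{eq:descent} holds for some $k\geq 1$, applying $\partial$ gives $(1+T)(c_{k-1}+\partial e_k)=0$. The element $c_{k-1}+\partial e_k$ of $N$ is thus fixed by $T$, and it equals $(1+T)e_{k-1}$ for some $e_{k-1}\in N$.

For $k=0$, the right-hand side of~\eqref{eq:descent} is a sum of an even number of pairs, while $c_0$ is a single pair. This is a contradiction.
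\end{proof}

\section{Reaching the antipode}\label{sec:exact}

\subsection{The conjecture under local conditions}

Theorem~\ref{thm:exact} is derived from the following property of a counterexample.

\begin{lemma}\label{lem:counter}
If no vertex is linked to its antipode, then there are distinct $R_0,R_1,R_2\in\Red$ and distinct $B_0,B_1,B_2\in\Blue$ such that
$$E_{R_0,R_1}E_{R_1,R_2}E_{B_0,B_1}E_{B_1,B_2}\neq 0.$$
\end{lemma}

Its proof needs one more cancellation.

\begin{lemma}\label{lem:cancel}
Assume that no vertex is linked to its antipode. Let $C$ and $C'$ be intersecting subsets of $\Blue$ with $|C|=|C'|=2$. Then, for all vertices $y$ and $y'$,
$$\sum_{x\subseteq[n]}M_C(y,x)\,M_{C'}(y',\bar x)=0.$$
\end{lemma}

\begin{proof}
Write $C=\{B,B_1\}$ and $C'=\{B,B_1'\}$. Suppose that some $x$ contributes to the sum. Then $x=y+i$ and $\bar x=y'+j$ for some $i\neq j$, and the only other vertex that can contribute is $y+j$, whose antipode is $y'+i$. It suffices to show that it does contribute.

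The edges $\{y,x\}$ and $\{y',\bar x\}$ are red by (F2). In particular, $R(\bar x)$ meets $B$. Since $x$ is not linked to $\bar x$, we get $B(x)\neq B$, and so $B(y)=B$ and $B(x)=B_1$. Symmetrically, $B(y')=B$ and $B(\bar x)=B_1'$.

Let $w=y+i+j$, which is the antipode of $y'$. Since $w$ is not linked to $y'$, the component $R(w)$ does not meet $B$. It is thus distinct from $R(y)=R(x)$, and the edge $\{x,w\}$ is blue. The labels of $y$ and $w$ are therefore $(R(y),B)$ and $(R(w),B_1)$. By (F3), the label of $y+j$ is $(R(w),B)$ or $(R(y),B_1)$. The first one is impossible because $R(w)$ does not meet $B$. Hence $M_C(y,y+j)=1$. Exchanging the roles of $(y,x,C)$ and $(y',\bar x,C')$ gives $M_{C'}(y',y'+i)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{lem:counter}$]
Take $u$, $v$, $\sigma=(A,C)$, and $\sigma'=(A',C')$ as in Lemma~\ref{lem:tucker}. By~\eqref{eq:distance}, each of $A,C,A',C'$ has at least two elements. The left-hand side of~\eqref{eq:odd} equals
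$$\sum_{y,y'}M_A(u,y)\,M_{A'}(v,y')\sum_xM_C(y,x)\,M_{C'}(y',\bar x),$$
so Lemma~\ref{lem:cancel} rules out $|C|=|C'|=2$. Lemma~\ref{lem:exchange} allows us to exchange the two colors, which rules out $|A|=|A'|=2$ as well.

The integers $s(\sigma)$ and $s(\sigma')$ differ by at most one, so they are both nonnegative or both nonpositive. In the first case, $|A|\geq|C|$ and $|A'|\geq|C'|$, and one of $C,C'$ has at least three elements. In the second case, $|C|\geq|A|$ and $|C'|\geq|A'|$, and one of $A,A'$ has at least three elements. In both cases, one of the two cells, say $\sigma$, has $|A|\geq 3$ and $|C|\geq 3$.

We expand the nonzero matrix $M_AM_C$ by means of~\eqref{eq:expand}. One of the resulting products of generators is nonzero. Its last two red factors and its first two blue factors are consecutive, and their product is as required.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:exact}$]
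Suppose that no vertex is linked to its antipode, and take the six components given by Lemma~\ref{lem:counter}. We show that both conditions fail. \\

\noindent{\bf Condition (a).} Put $X=E_{R_0,R_1}E_{R_1,R_2}$ and $Y=E_{B_0,B_1}E_{B_1,B_2}$, and choose $u$ and $w$ with $(XY)(u,w)=1$. The face $[u,w]$ has dimension four. Let $i,j\in\{0,1,2\}$. Since $E_{R,R'}=P_RE_{R,R'}=E_{R,R'}P_{R'}$, we can write $X=X_1P_{R_i}X_2$, where $X_1$ and $X_2$ are possibly empty products of red generators. Likewise, $Y=Y_1P_{B_j}Y_2$ with blue generators. Lemma~\ref{lem:generators} gives
$$XY=(X_1Y_1)\,P_{R_i}P_{B_j}\,(X_2Y_2).$$
There is thus a vertex $y$ with label $(R_i,B_j)$ such that $(X_1Y_1)(u,y)$ and $(X_2Y_2)(y,w)$ are nonzero. This vertex lies in $[u,w]$. All nine labels occur in this face. \\

\noindent{\bf Condition (b).} Write $R=R_1$ and $R'=R_2$. The matrix $E_{R,R'}E_{B_0,B_1}E_{B_1,B_2}$ is nonzero. Let $(u,w)$ be the position of a nonzero entry. By Lemma~\ref{lem:generators}, we can write $w=u+i+j+k$ in such a way that $[u,u+i+j]$ is an alternating square whose vertices
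$$u,\quad u+i,\quad u+j,\quad u+i+j\qquad\mbox{have labels}\qquad(R,B_0),\quad(R',B_0),\quad(R,B_1),\quad(R',B_1).$$
Its blue edges are $\{u,u+i\}$ and $\{u+j,u+i+j\}$.

The same matrix equals $E_{B_0,B_1}(E_{R,R'}E_{B_1,B_2})$. By Lemma~\ref{lem:generators} again, $u$ has a neighbor $y$ in $[u,w]$, with label $(R,B_1)$, such that $[y,w]$ is an alternating square whose two vertices other than $y$ and $w$ have labels $(R',B_1)$ and $(R,B_2)$. Because of its label, $y$ is $u+j$ or $u+k$.

If $y=u+j$, the blue edge $\{u+j,u+i+j\}$ lies in both alternating squares. If $y=u+k$, the vertex $u+i+k$ cannot have label $(R,B_2)$, because its neighbor $u+i$ has label $(R',B_0)$. Its label is thus $(R',B_1)$. The square $[u,u+i+k]$ is then alternating by (F2), and the blue edge $\{u,u+i\}$ lies in two alternating squares.
\end{proof}

\begin{remark}
The argument given for condition (a) shows more generally that if $M_AM_C\neq 0$, then every member of $A$ meets every member of $C$. By~\eqref{eq:distance}, if no $m+2$ red components meet $m+2$ common blue components, then there are two linked vertices at distance at least $n-m$.
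\end{remark}

\subsection{Products of colorings}

We end with the reduction of Conjecture~\ref{conj:fs} to its asymptotic form.

\begin{proof}[Proof of Proposition~$\ref{prop:limit}$]
Take colorings of $Q_n$ and $Q_m$ in which linked vertices are at distance at most $f(n)$ and $f(m)$ respectively. Each edge of $Q_{n+m}$ projects to an edge of exactly one of $Q_n$ and $Q_m$, and we give it the color of that edge. A path with at most one color change projects to two walks with at most one color change. By (F1), the ends of each walk are linked, so the ends of the path are at distance at most $f(n)+f(m)$. Hence $f(n+m)\leq f(n)+f(m)$, and Fekete's lemma shows that $f(n)/n$ converges to its infimum. Since $f(n)\leq n$, this infimum is $1$ exactly when $f(n)=n$ for all $n$.
\end{proof}

\end{document}
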